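# A SHORT PROOF OF THE HYDRODYNAMIC LIMIT FOR THE ANNIHILATING–BRANCHING PARTICLE MODEL

Claude

*Autonomous unpublished manuscript*

Two species of reflecting random walks annihilate each other on contact and branch so that both populations keep size $N$. Burdzy and Quastel proved that the signed empirical measure converges to the solution of the Neumann heat equation, rescaled to have constant total variation. We give a shorter proof. One martingale inequality, whose constant does not depend on the dimension of the test function, identifies the limit and also reduces the segregation of the species to a statement about boxes with a fixed number of sites. No tightness argument or moment bound on the annihilation rate is needed, and the upper bound on the particle density can be dropped.

## 1. Introduction

Burdzy, Hołyst, Ingerman and March [3] proposed a system of Brownian particles in which each particle killed at the boundary of a domain is replaced by a copy of a survivor. Its limit is the Dirichlet heat flow normalized to have constant mass [4]. Burdzy and Quastel [5] found a counterpart for solutions that change sign. In their model, $N$ positive and $N$ negative particles perform reflecting random walks on a lattice of mesh $\varepsilon$, with $N$ of order $\varepsilon^{-d}$. Opposite particles that meet are removed, and a randomly chosen particle of each sign is duplicated. The main theorem of [5] says that the signed empirical measure $u_t$ follows the Neumann heat flow, normalized to have total variation 2.

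This article gives a simpler proof of that theorem. We know of no earlier proof other than the original one. The later work of Chen and Fan [7] treats a different model, in which annihilation takes place along a fixed interface.

As in [5], the starting point is that the drift of $u_t$ is linear, apart from a scalar $V_t$, the annihilation rate divided by $N$. This determines the limit up to a time-dependent factor. The difficulty is to identify the factor, because finely mixed particles of opposite signs would cancel in a weak limit. The argument in [5] first bounds an exponential moment of $\int V$. It then excludes mixing by estimating how many distinct sites are occupied by clouds of walks in small macroscopic boxes. Finally, it proves tightness in the Skorohod space.

We work instead with $Z_tu_t$, where $Z_t=\exp(-\int_0^tV_s\,ds)$. The noise caused by births is then controlled by the pathwise inequality $\int Z^2V\le 1/2$. The resulting variance bound holds for vector-valued test functions, with a constant independent of the dimension. Applied to all the indicators of a partition at once, it shows that $Z_tu_t$ follows the discrete heat flow even on boxes with a large but *fixed* number of sites. In such a box, two opposite particles meet in time $\varepsilon^2$ with probability bounded below. Segregation therefore follows from linearity of expectation. Uniformity in time comes from Doob's inequality and the monotonicity of $Z$.

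Several ingredients are borrowed. From [5] we take the drift identity and its integrating factor, the use of eigenfunctions and of monotonicity in time, and the comparison with independent walks which shows that mixing forces annihilation. Testing a weighted empirical measure against the backward semigroup is a standard method for Feynman–Kac and Fleming–Viot particle systems; see Del Moral and Miclo [8], Villemonais [12], and Cérou, Delyon, Guyader and Rousset [6]. Our Step 1 is a signed, vector-valued version of their estimates. Signed counts and minority counts in boxes were used by Bramson and Lebowitz [2] for annihilating walks without births. Inequalities (3.8) and (3.9) play the roles of the two-block and one-block estimates of [9], although no entropy is involved. Our contribution is the use of the variance bound at the lattice scale, together with the shortcuts it permits.

## 2. Preliminaries

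This section concerns a single particle.

Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded connected open set with analytic boundary. Fix $\rho\in C^\infty(\mathbb R^d)$ that agrees near $\partial D$ with the signed distance to $\partial D$, positive in $D$. Near $\partial D$, the function $\rho$ is analytic and $\nabla\rho(x)$ is the inward unit normal at the boundary point closest to $x$.

We use the walk of [5]. Let $D_\varepsilon$ be $\varepsilon\mathbb Z^d\cap D$ with the sites having fewer than $d$ neighbors deleted. Let $\partial D_\varepsilon$ consist of the sites of $D_\varepsilon$ with fewer than $2d$ neighbors in $D_\varepsilon$. These sites lie within $2\varepsilon$ of $\partial D$. The walk $W$ jumps from $x$ to a neighbor $y\in D_\varepsilon$ at rate $\varepsilon^{-2}p_{xy}$, where $\sum_yp_{xy}=1$. For $x\notin\partial D_\varepsilon$ we have $p_{xy}=1/(2d)$. For $x\in\partial D_\varepsilon$, the $p_{xy}$ may be any probabilities such that $\sum_yp_{xy}(y-x)$ is a positive multiple of $\nabla\rho(x)$. Since every jump has length $\varepsilon$, the holding times prescribed in [5, (2.3)] all have mean $\varepsilon^2$, as they do here.

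Write $\Delta_\varepsilon$ and $P^\varepsilon_t$ for the generator and semigroup of $W$. For smooth $f$, Taylor's formula gives, uniformly on $D_\varepsilon$,

$$\Delta_\varepsilon f=b\,\nabla\rho\cdot\nabla f+\frac12\sum_{i=1}^da_i\,\partial_i^2f+O(\varepsilon).\tag{2.1}$$

Here $a_i(x)$ is the probability that a jump from $x$ is parallel to the $i$th axis, and $0\le b\le1/\varepsilon$. Off $\partial D_\varepsilon$ we have $a_i=1/d$ and $b=0$.

Accordingly, $P_t$ denotes the semigroup of reflecting Brownian motion in $\overline D$ with generator $\Delta/(2d)$. This constant is suppressed in [5]. We use three classical facts.

1. $P_t$ has a kernel that is continuous on $(0,\infty)\times\overline D\times\overline D$, and $P_tf\to f$ uniformly as $t\to0$ for $f\in C(\overline D)$; see [1].
2. $L^2(D)$ has an orthonormal basis of functions $\phi_n\in C^\infty(\overline D)$ with zero normal derivative and $\Delta\phi_n/(2d)=-\lambda_n\phi_n$, $\lambda_n\ge0$; see [11, Chapter 5, Section 7]. Thus $P_t\phi_n=e^{-\lambda_nt}\phi_n$.
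3. Let $q^\varepsilon_\delta(x,y)$ be the time-$\delta$ transition probability of simple random walk on all of $\varepsilon\mathbb Z^d$ with jump rate $\varepsilon^{-2}$. Let $G_\delta$ be the centered Gaussian density with covariance $(\delta/d)I$. For fixed $\delta>0$, $\sup_{x,y}|\varepsilon^{-d}q^\varepsilon_\delta(x,y)-G_\delta(y-x)|\to0$; see [10, Section 2.1].

The span of the $\phi_n$ is dense in $C(\overline D)$. Indeed, for $t>0$ the operator $P_t$ is bounded from $L^2$ to $C(\overline D)$, so the eigenfunction expansion of $P_tf$ converges uniformly, and $P_tf\to f$.

For a signed measure $\nu$ on $\overline D$, we write $\nu(f)=\int f\,d\nu$ and $\|\nu\|=|\nu|(\overline D)$. We define $P_t\nu$ by $(P_t\nu)(f)=\nu(P_tf)$, and $P^\varepsilon_t\nu$ in the same way. Both semigroups contract $\|\cdot\|$. Weak convergence means convergence of $\nu(f)$ for all $f\in C(\overline D)$. For measures of bounded norm it is uniform over compact sets of functions $f$.

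If $\nu\ne0$, then $\nu(\phi_n)\ne0$ for some $n$. Hence the function $t\mapsto\|P_t\nu\|$, which is continuous on $(0,\infty)$, is strictly positive.

In [5], the error $\Delta_\varepsilon\phi_n+\lambda_n\phi_n$ is taken to be $O(\varepsilon)$ at every site. On $\partial D_\varepsilon$, where the $a_i$ need not be equal, (2.1) gives only $O(1)$. The first lemma shows that this does no harm.

**LEMMA 2.1.** *For every $T>0$, $\ \max_{x\in D_\varepsilon}E_x\int_0^T\mathbf 1_{\partial D_\varepsilon}(W_s)\,ds\to0$ as $\varepsilon\to0$.*

PROOF. Start $W$ at a maximizing site. Dynkin's formula and (2.1) with $f=\rho$ give $E\int_0^Tb(W_s)\,ds\le C$. If $b\ge c/\varepsilon$ on $\partial D_\varepsilon$, this already proves the lemma. The rest of the argument covers arbitrary choices of $p_{xy}$.

Define measures $\pi_i^\varepsilon$ by $\pi^\varepsilon_i(f)=E\int_0^T(a_if)(W_s)\,ds$, and pass to a subsequence along which each converges weakly to some $\pi_i$. Since $\sum_ia_i=1$ and $\partial D_\varepsilon$ lies within $2\varepsilon$ of $\partial D$, it suffices to show that $\pi_i(\partial D)=0$ for all $i$.

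Dynkin's formula, (2.1) and the bound on $E\int b$ give, for smooth $f$,

$$\Big|\sum_i\pi_i(\partial_i^2f)\Big|\le C\sup_{\overline D}\,(|f|+|\nabla f|).$$

Take $f=\delta^2\chi(g/\delta)$, where $g$ is smooth, $\chi\in C_c^\infty(\mathbb R)$ and $\chi''(0)=1$. As $\delta\to0$, the right-hand side vanishes and $\partial_i^2f\to(\partial_ig)^2\mathbf 1_{\{g=0\}}$ boundedly. Therefore

$$\pi_i(g=0,\ \partial_ig\ne0)=0.$$

For $g=\partial_i^k\rho$, $k=0,1,\dots$, these sets cover $\partial D$. Otherwise all $\partial_i^k\rho$ vanish at some boundary point. On the line through that point parallel to the $i$th axis, the boundary points with this property form a closed set, which is also open by analyticity. The whole line would then lie in the bounded set $\partial D$, which is impossible. □

**LEMMA 2.2.** *For $f\in C(\overline D)$ and $T>0$, $\ \sup_{t\le T}\max_{D_\varepsilon}|P^\varepsilon_tf-P_tf|\to0$ as $\varepsilon\to0$.*

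PROOF. By density we may take $f=\phi_n$, extended smoothly to $\mathbb R^d$. The function $\nabla\rho\cdot\nabla\phi_n$ vanishes on $\partial D$, so it is $O(\varepsilon)$ on $\partial D_\varepsilon$. By (2.1), $|\Delta_\varepsilon\phi_n+\lambda_n\phi_n|\le C(\varepsilon+\mathbf 1_{\partial D_\varepsilon})$. Now apply Lemma 2.1 to

$$P^\varepsilon_t\phi_n-e^{-\lambda_nt}\phi_n=\int_0^te^{-\lambda_n(t-s)}P^\varepsilon_s(\Delta_\varepsilon\phi_n+\lambda_n\phi_n)\,ds.\qquad\square$$

**LEMMA 2.3.** *Suppose that signed measures $\nu_\varepsilon$ on $D_\varepsilon$, with $\|\nu_\varepsilon\|\le2$, converge weakly to $\mu$. Then $\limsup_{\varepsilon\to0}\|P^\varepsilon_t\nu_\varepsilon\|\le\|P_t\mu\|$ for every $t>0$.*

PROOF. Fix $0<\delta<t/2$, and let $h_\delta(x)=1\wedge(\delta/\operatorname{dist}(x,\partial D)^2)$, a continuous function on $\overline D$. Couple $W$ with the walk on $\varepsilon\mathbb Z^d$, both started at $x$, so that they agree until they reach $\partial D_\varepsilon$. By Kolmogorov's maximal inequality, they reach it by time $\delta$ with probability at most $h_\delta(x)+o(1)$. Fact 3 then gives, uniformly in $x$,

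$$\sum_{y\in D_\varepsilon}|P^\varepsilon_\delta(x,y)-\varepsilon^dG_\delta(y-x)|\le2h_\delta(x)+o(1).$$

With $\sigma_\varepsilon=P^\varepsilon_{t-\delta}\nu_\varepsilon$, it follows that

$$\|P^\varepsilon_t\nu_\varepsilon\|\le\varepsilon^d\sum_{y\in D_\varepsilon}|G_\delta*\sigma_\varepsilon(y)|+4\max_{D_\varepsilon}P^\varepsilon_{t-\delta}h_\delta+o(1).$$

By Lemma 2.2, $\sigma_\varepsilon\to P_{t-\delta}\mu$ weakly, so $G_\delta*\sigma_\varepsilon\to G_\delta*P_{t-\delta}\mu$ uniformly on $\overline D$. This limit has $L^1$ norm at most $\|P_{t-\delta}\mu\|$. For the second term we use Lemma 2.2 and the boundedness of the heat kernel at times in $[t/2,t]$. We obtain

$$\limsup_{\varepsilon\to0}\|P^\varepsilon_t\nu_\varepsilon\|\le\|P_{t-\delta}\mu\|+C_t\int_Dh_\delta(x)\,dx.$$

Let $\delta\to0$. □

## 3. Main results

A configuration is a function $\eta:D_\varepsilon\to\mathbb Z$ with $\sum_x\eta_x^+=\sum_x\eta^-_x=N$. The site $x$ holds $|\eta_x|$ particles, all with the sign of $\eta_x$. Let $\mathbf I_x$ be the indicator of $x$. For each ordered pair of neighbors $x,y$, the transition

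$$\eta\longrightarrow\eta+\operatorname{sgn}(\eta_x)(\mathbf I_y-\mathbf I_x)+\mathbf 1_{\{\eta_x\eta_y<0\}}(\mathbf I_v-\mathbf I_w)\tag{3.1}$$

occurs at rate $\varepsilon^{-2}p_{xy}|\eta_x|$. The sites $v$ and $w$ are drawn independently from $\eta^+/N$ and $\eta^-/N$. Thus particles move as independent copies of $W$. When one lands on a site held by the other species, it disappears together with one opposite particle, and new particles of signs $+$ and $-$ appear at $v$ and $w$. This is the Markov chain of [5].

Let

$$u_t=\frac1N\sum_{x\in D_\varepsilon}\eta_x(t)\,\delta_x,$$

so that $\|u_t\|=2$. For $\nu\ne0$, put $\overline\nu=2\nu/\|\nu\|$. In both theorems, $D$ is as in Section 2, the initial configurations are nonrandom, and $\varepsilon\to0$ with $N\ge c_1\varepsilon^{-d}$ for a constant $c_1>0$.

**THEOREM 3.1.** *Suppose that $u_0$ converges weakly to a signed measure $\mu\ne0$. Then for all $f\in C(\overline D)$ and $0<t_0<T<\infty$,*

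$$\sup_{t_0\le t\le T}\big|u_t(f)-\overline{P_t\mu}(f)\big|\to0\quad\text{in probability}.$$

*If $\|\mu\|=2$, this also holds with $t_0=0$.*

The second form of the result does not require the initial measures to converge.

**THEOREM 3.2.** *Suppose that there are $n$ and $a>0$ such that $|u_0(\phi_n)|\ge a$ for all $\varepsilon$. Then for all $f\in C(\overline D)$ and $0<t_0<T<\infty$,*

$$\sup_{t_0\le t\le T}\big|u_t(f)-\overline{P_tu_0}(f)\big|\to0\quad\text{in probability}.$$

These statements contain Theorems 3.1 and 3.2 of [5], which also assume $N\le c_2\varepsilon^{-d}$. To see this, choose $f_k$ dense in the unit ball of $C(\overline D)$. Then $\sum_k2^{-k}|\nu(f_k)-\nu'(f_k)|$ metrizes weak convergence on $\{\|\nu\|\le4\}$. In this metric, the differences in the two theorems tend to zero in probability, locally uniformly on $(0,\infty)$. Hence they converge in law to the zero path in the Skorohod topology.

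Since Theorem 3.2 applies to every sequence of initial configurations with $|u_0(\phi_n)|\ge a$, the convergence is uniform over such configurations. By conditioning, it extends to random ones.

We prove Theorem 3.1 in four steps. Step 1 is the martingale inequality. Step 2 applies it to eigenfunctions and shows that $Z_tu_t\to P_t\mu$. It then remains to prove that no total variation is lost in this limit, that is, $2Z_t\to\|P_t\mu\|$. Step 3 applies the same inequality to small boxes to bound $EZ_t$ from above, and Step 4 combines the two conclusions. Theorem 3.2 follows by compactness.

PROOF OF THEOREM 3.1. *Step* 1. Annihilations occur at rate $NV_t$, where

$$V_t=\frac1N\sum_{x,y}\varepsilon^{-2}p_{xy}\,|\eta_x(t)|\,\mathbf 1_{\{\eta_x(t)\eta_y(t)<0\}}.$$

(This is half of the quantity called $V$ in [5].) The weight $Z_t=\exp(-\int_0^tV_s\,ds)$ is continuous and nonincreasing, and takes values in $(0,1]$.

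Fix $t>0$, $k\ge1$ and a function $F:D_\varepsilon\to\mathbb R^k$ with Euclidean norm $|F|\le1$. Put $F_s=P^\varepsilon_{t-s}F$, so that $|F_s|\le1$. We claim that $M_s=Z_su_s(F_s)$, $0\le s\le t$, is a martingale and that

$$E|M_t-M_0|^2\le\frac8N.\tag{3.2}$$

Let $L$ be the generator of the chain (3.1). Then

$$L[u(g)]=u(\Delta_\varepsilon g)+Vu(g)\qquad\text{for all }g,\tag{3.3}$$

$$L[\,|u|(g)]\le|u|(\Delta_\varepsilon g)+V|u|(g)\qquad\text{for }g\ge0.\tag{3.4}$$

To check these, split each transition into a move, followed possibly by a removal and two births. The moves give the terms with $\Delta_\varepsilon$. Removing two opposite particles from one site leaves $u(g)$ unchanged and does not increase $|u|(g)$. Pairs of births occur at rate $NV$, and on average each pair adds $u(g)/N$ to $u(g)$ and $|u|(g)/N$ to $|u|(g)$.

Multiplication by $Z$ cancels the terms with $V$. Since $(\partial_s+\Delta_\varepsilon)F_s=0$ and the state space is finite, Dynkin's formula and (3.3) show that $M$ is a martingale. Next,

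$$(\partial_s+\Delta_\varepsilon)|F_s|^2=\Gamma_s,\qquad\text{where}\quad\Gamma_s(x)=\varepsilon^{-2}\sum_yp_{xy}|F_s(y)-F_s(x)|^2.$$

Dynkin's formula and (3.4), applied to $g_s=1-|F_s|^2\in[0,1]$, give

$$E\int_0^tZ_s|u_s|(\Gamma_s)\,ds\le|u_0|(g_0)-E\big[Z_t|u_t|(g_t)\big]\le2.\tag{3.5}$$

In the transition (3.1), the squared norm of the jump of $M$ is at most

$$N^{-2}Z_s^2\big(2|F_s(y)-F_s(x)|^2+8\cdot\mathbf 1_{\{\eta_x\eta_y<0\}}\big).$$

The martingale $M$ is bounded and has finite variation, so $E|M_t-M_0|^2$ is the expected sum of its squared jumps. Therefore

$$E|M_t-M_0|^2\le\frac1N\,E\int_0^tZ_s^2\big(2|u_s|(\Gamma_s)+8V_s\big)\,ds.$$

Now (3.2) follows from (3.5), $Z_s\le1$, and $\int_0^tZ_s^2V_s\,ds=(1-Z_t^2)/2\le1/2$.

*Step* 2. We show that for every $f\in C(\overline D)$,

$$E\sup_{0\le t\le T}\big|Z_tu_t(f)-(P_t\mu)(f)\big|\to0.\tag{3.6}$$

Both measures have norm at most 2, so by linearity and density we may take $f=\phi_n/\|\phi_n\|_\infty$. Use Step 1 with $F=f$ and terminal time $T$. By Lemma 2.2 and the convergence of $u_0$,

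$$M_t-M_0=e^{-\lambda_n(T-t)}\big(Z_tu_t(f)-e^{-\lambda_nt}\mu(f)\big)+o(1),$$

uniformly in $t\le T$ and in the sample path. Doob's inequality and (3.2) give (3.6).

*Step* 3. Let $z(t)=EZ_t$. We show that

$$\limsup_{\varepsilon\to0}2z(t)\le\|P_t\mu\|\qquad\text{for every }t>0.\tag{3.7}$$

Fix an integer $\ell\ge1$ and tile $\varepsilon\mathbb Z^d$ by cubes of $\ell^d$ sites. Let $\mathcal B$ be the partition of $D_\varepsilon$ consisting of the cubes contained in $D_\varepsilon\setminus\partial D_\varepsilon$ and of singletons for all remaining sites. The singletons lie within $(d\ell+2)\varepsilon$ of $\partial D$, so there are $o(\varepsilon^{-d})$ of them. The number $k$ of blocks therefore satisfies

$$\limsup_{\varepsilon\to0}\frac kN\le\frac{|D|}{c_1\ell^d}.$$

Write $\|\nu\|_{\mathcal B}=\sum_{B\in\mathcal B}|\nu(B)|$, and note that $\|\nu\|_{\mathcal B}\le\|\nu\|$. The function $F=(\mathbf 1_B)_{B\in\mathcal B}$ has $|F|=1$. By (3.2) and the Cauchy–Schwarz inequality,

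$$E\|Z_tu_t-P^\varepsilon_tu_0\|_{\mathcal B}\le\sqrt{8k/N}.\tag{3.8}$$

We next bound the cancellation inside the blocks. We claim that, for some $\gamma>0$ depending only on $d$ and $\ell$,

$$E\big[Z_t(2-\|u_t\|_{\mathcal B})\big]\le\frac6\gamma\big(z(t)-z(t+\varepsilon^2)\big).\tag{3.9}$$

At time $t$, form as many disjoint pairs of opposite particles as possible within each block. This gives $\frac N2(2-\|u_t\|_{\mathcal B})$ pairs, none of them in a singleton. Construct the subsequent evolution by giving every particle an independent path of $W$, which it follows until it is annihilated. Newborn particles get new paths, and parents keep theirs.

Let $t'=t+\varepsilon^2$, and let $J\le N$ be the number of pairs whose two assigned paths meet by time $t'$. The paths of a pair meet if one stays still while the other follows a fixed shortest route to it inside their cube. This has probability at least $\gamma=e^{-2}(2d)^{-d\ell}/(d\ell)!$. Conditioning on the evolution up to time $t$, we get

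$$E[Z_tJ]\ge\frac{\gamma N}2\,E\big[Z_t(2-\|u_t\|_{\mathcal B})\big].\tag{3.10}$$

Opposite particles never share a site, so a pair whose paths meet has lost at least one member by time $t'$. If $K_s$ counts annihilations up to time $s$, it follows that $J\le2(K_{t'}-K_t)$. Since $Z$ is nonincreasing,

$$Z_tJ\le Z_{t'}J+N(Z_t-Z_{t'})\le2\int_t^{t'}Z_s\,dK_s+N(Z_t-Z_{t'}).$$

The process $K$ has intensity $NV$, so the integral has expectation $NE\int_t^{t'}Z_sV_s\,ds=N(z(t)-z(t'))$. Thus $E[Z_tJ]\le3N(z(t)-z(t'))$. Together with (3.10), this proves (3.9).

By (3.8) and (3.9), for every $r>0$,

$$2z(r)\le\|P^\varepsilon_ru_0\|+\sqrt{8k/N}+\frac6\gamma\big(z(r)-z(r+\varepsilon^2)\big).$$

Average this over $r\in[s,t]$, where $0<s<t$. Both $z(r)$ and $\|P^\varepsilon_ru_0\|$ are nonincreasing in $r$, and $\int_s^t(z(r)-z(r+\varepsilon^2))\,dr\le\varepsilon^2$ because $0\le z\le1$. Hence

$$2z(t)\le\|P^\varepsilon_su_0\|+\sqrt{8k/N}+\frac{6\varepsilon^2}{\gamma(t-s)}.$$

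Let $\varepsilon\to0$ and use Lemma 2.3. Then let $\ell\to\infty$ and $s\uparrow t$. This proves (3.7).

*Step* 4. Put $m(t)=\|P_t\mu\|$ and fix $t>0$. If $f$ is continuous and $|f|\le1$, then $2Z_t\ge Z_tu_t(f)$. By (3.6),

$$\limsup_{\varepsilon\to0}E(m(t)-2Z_t)^+\le m(t)-(P_t\mu)(f).$$

The infimum of the right-hand side over such $f$ is zero. In view of (3.7),

$$E|2Z_t-m(t)|=2z(t)-m(t)+2E(m(t)-2Z_t)^+\to0.$$

The functions $Z$ and $m$ are nonincreasing and $m$ is continuous. Applying the last formula at the points of a fine finite grid, we obtain

$$\sup_{t_0\le t\le T}|2Z_t-m(t)|\to0\quad\text{in probability}.\tag{3.11}$$

If $\|\mu\|=2$, then $m(0)=2Z_0$. Moreover, $m$ is continuous at 0, because $m\le2$, $P_t\mu\to\mu$ weakly, and the norm is weakly lower semicontinuous. So in that case (3.11) also holds with $t_0=0$.

Finally, $m(t)\ge m(T)>0$ for $t\le T$, and

$$u_t(f)-\overline{P_t\mu}(f)=\frac{2\big(Z_tu_t(f)-(P_t\mu)(f)\big)+\big(m(t)-2Z_t\big)u_t(f)}{m(t)}.$$

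The theorem follows from (3.6) and (3.11). □

PROOF OF THEOREM 3.2. Every sequence $\varepsilon\to0$ has a subsequence along which $u_0$ converges weakly to some $\mu$. We have $|\mu(\phi_n)|\ge a$, so $\mu\ne0$. Since the heat kernel is continuous, $\|P_tu_0-P_t\mu\|\to0$ uniformly for $t\in[t_0,T]$. On this interval $\|P_t\mu\|\ge\|P_T\mu\|>0$, so $\|\overline{P_tu_0}-\overline{P_t\mu}\|\to0$ uniformly as well. Theorem 3.1 now gives the assertion along the subsequence. As the original sequence was arbitrary, the proof is complete. □
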